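\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wt}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{Im}
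\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniformization of closed tongues]{Uniformization of closed tongues in families of trigonometric circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the circle coverings
\[
x\mapsto dx+P(x) \mod 1,
\]
where $P$ is a trigonometric polynomial of degree at most $m$. The case $(d,m)=(2,1)$ is the Double Standard Map family. A \emph{tongue} is a component of the set of maps with $m$ attracting cycles, the largest possible number. For all $d\geq2$ and $m\geq 1$, we show that $2m$ conformal invariants map the closure of each tongue homeomorphically onto the cube $[0,\infty]^{2m}$. The open faces of the cube are exactly the quasiconformal conjugacy classes. We also list all tongues and show that their closures are disjoint. The same invariants uniformize the closed rational Arnol'd tongues.
\end{abstract}

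\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Misiurewicz and Rodrigues \cite{MR} began the study of the \emph{Double Standard Maps} (DSM)
\[
f_{a,b}(x)=2x+a+\frac b\pi\sin(2\pi x) \mod 1,\qquad a\in\R/\Z,\quad 0\le b\le 1.
\]
The parameters with an attracting cycle are organized into \emph{tongues}. Each tongue hangs from the line $\{b=1\}$ and is bounded by two curves of parabolic parameters that meet at a \emph{tip} \cite{MR,MR2}. Dezotti \cite{D} proved that there is one tongue of each combinatorial type. Banerjee, Buff, Canela and Epstein \cite{BBCE} proved that the tips are ordinary cusps. The topology of tongues in a related family of Blaschke products was determined in \cite{CFG}.

More recently, Banerjee, Bhattacharyya and Mukherjee \cite[Theorem~A]{BBM} combined the multiplier of the attracting cycle with a \emph{critical angle}. They obtained a real-analytic diffeomorphism $\Xi$ from the interior of a DSM tongue onto $\D\setminus[0,1)$, and showed that all maps in this interior are quasiconformally conjugate. We extend their theorem to the whole closed tongue, to every degree, and to any number of harmonics.

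For integers $d\ge2$ and $m\geq1$, consider the functions
\[
F(z)=dz+P(z),\qquad F'\geq0\ \text{ on }\R,
\]
where $P$ is a real trigonometric polynomial of period $1$ and degree at most $m$. Conjugation by a unique real translation makes the mean of $P$ zero. The normalized functions form a compact convex body $\cP_{d,m}\subset\R^{2m}$, whose interior is $\{F'>0\}$. The DSM parameters $(a,b)$ are polar coordinates on the disk $\cP_{2,1}$.

A map in $\cP_{d,m}$ has at most $m$ attracting cycles on $\R/\Z$. We set
\[
\cH=\{F\in\cP_{d,m}: F\text{ has $m$ attracting cycles on }\R/\Z\},
\]
and call the components of $\cH$ \emph{tongues}. For $m=1$ this is the usual definition. Asking for just one attracting cycle would not do: already for $m=2$, the resulting components need not be simply connected (Proposition~\ref{fewer_prop}).

\subsection*{Dynamically natural uniformization of closed tongues}
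We attach two \emph{critical heights} $u,v\in[0,\infty]$ to each symmetric pair of critical points. They are the distances from the critical orbit to the two real sides of a quotient annulus.

A \emph{conjugacy} from $F$ to $\wt F$ will mean an orientation-preserving homeomorphism $h$ of $\C$ that commutes with $z\mapsto z+1$ and $z\mapsto\bar z$, and satisfies $h\circ F=\wt F\circ h$. An \emph{open face} of the cube $[0,\infty]^{2m}$ is a product of $2m$ factors, each equal to $\{0\}$, $(0,\infty)$ or $\{\infty\}$.

\begin{thmx}\label{main_intro}
Let $d\geq2$ and $m\geq1$, and let $T$ be a tongue in $\cP_{d,m}$. The critical heights define a homeomorphism
\[
\Theta:\overline T\longrightarrow[0,\infty]^{2m}.
\]
It restricts to a real-analytic diffeomorphism from $\Int T$ onto $(0,\infty)^{2m}$, and its inverse is real-analytic on each open face. Two maps in $\overline T$ are conjugate if and only if their images lie in the same open face. In that case they are quasiconformally conjugate, by conjugacies that depend real-analytically on the heights. Distinct tongues have disjoint closures.
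\end{thmx}
\noindent (Theorem~\ref{main_thm} also gives the list of all tongues.)
\smallskip

In particular, $\overline T$ is a closed ball made of exactly $9^m$ conjugacy classes. It has one \emph{center} $\Theta^{-1}(0,\dots,0)$ and one \emph{tip} $\Theta^{-1}(\infty,\dots,\infty)$. We make no assumption on the combinatorics. Different attracting cycles may collide on $\partial T$, creating parabolic points with as many as $2m$ petals.

For the DSM family the topological shape of $\overline T$ was known from the works above. What is new there is the dynamical coordinate on $\overline T$ and the classification of the maps on $\partial T$. The map $\Xi$ cannot serve this purpose, because it collapses both parabolic curves to a point and has no limit at the tip (Corollary~\ref{dsm_cor}).

\subsection*{Arnol'd tongues}
In degree one, the role of the tip is played by a rigid rotation.

\begin{thmx}\label{arnold_intro}
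Let $\mathcal A$ be the set of $(a,b)\in\R\times[0,1]$ for which the Standard Map $x\mapsto x+a+\frac b{2\pi}\sin(2\pi x)$ has a given rational translation number $r/q$. The critical heights extend to a homeomorphism $\mathcal A\to[0,\infty]^2$ that sends $(r/q,0)$ to $(\infty,\infty)$.
\end{thmx}
\noindent (The proof is in Section~\ref{arnold_subsec}.)
\smallskip

Several of our tools have precedents. The quasiconformal deformation is a variant of those in \cite{D,BBM}. On parabolic faces, the critical heights are \'Ecalle heights. These parametrize the parabolic arcs of the multicorns \cite{HS,MNS}, where they also arise as limits of rescaled Koenigs invariants \cite{IM}. Rigidity is proved by the Sullivan--Thurston pullback argument, which was applied to trigonometric circle maps with real critical points in \cite{EKT,RvS}. For open hyperbolic components of real polynomials, see \cite{M2}.

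The two main steps are Proposition~\ref{limit_prop}, which follows the heights through an arbitrary collision of cycles, and Proposition~\ref{rigid_prop}, which shows that the heights determine the map on every face.

\section{Background on the complexified families}

In this section and the next we allow $d\geq1$. Let $\cF$ be the set of all functions $F=dz+P$ with $\deg P\le m$ and $F'\ge0$ on $\R$, with no condition on the mean of $P$. For $d=1$ we exclude the translations. We write $f$ for the map induced by $F$ on the cylinder $\T=\C/\Z\cong\C^*$, and put $\bS=\R/\Z$ and $\T^+=\{\im z>0\}\subset\T$. The words \emph{symmetric} and \emph{mirror image} refer to complex conjugation.

\subsection{Basic properties}
A map between surfaces is a \emph{branched covering} if every point has a disk neighborhood whose preimage consists of disks, each mapped like $z\mapsto z^k$ for some $k\ge 1$.

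\begin{lem}\label{basic_lem}
Let $F\in\cF$ with $n=\deg P\geq1$. Then $f$ has $2n$ critical points, counted with multiplicity. They form a symmetric set, and those on $\bS$ have even multiplicity. The maps $F$ and $f$ and their iterates are branched coverings.
\end{lem}
\begin{proof}
Only the last claim needs an argument. Write the top harmonic of $P$ as a multiple of $\sin 2\pi n(z-x_0)$. Then $|\im F(x_0+iy)|\to\infty$ as $|y|\to\infty$. Fix $R>0$. Since $F(z+k)=F(z)+dk$, we have $|F|>R$ on the line $\re z=x_0+k$ for all integers $k$ with $|k|$ large. Also, $|F(z)|\to\infty$ as $z\to\infty$ in any vertical strip. So every point lies in a rectangle on whose boundary $|F|>R$. Hence the preimage of a bounded set under $F$, or under an iterate, has bounded components. As the critical values form a discrete set, the claim follows.
\end{proof}

\subsection{Lobes and saturated maps}\label{lobe_subsec}
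Let $x\in\bS$ be a non-repelling point of period $q$, and put $g=f^{\circ q}$. Its multiplier $\lambda$ lies in $[0,1]$.

If $\lambda<1$, we call the component of the basin containing $x$ a \emph{lobe} with \emph{root} $x$. If $\lambda=1$, then $g(x+t)=x+t+\omega t^{p+1}+\cdots$ with $\omega\in\R\setminus\{0\}$. Each of the $p$ attracting directions $e^{i\theta}$ determines its own $g$-invariant component of the parabolic basin. The components with $\theta\in[0,\pi]$ are the \emph{lobes} with root $x$.

A lobe with $0<\theta<\pi$ is disjoint from its mirror image, so it lies in $\T^+$. All other lobes are symmetric. The map $f$ permutes the lobes and preserves $\theta$, so a lobe has the same period as its root.

We use the following classical facts about a lobe $U$. They are proved for rational maps in \cite[\S\S8, 10]{M}, and the proofs apply here because $g$ is a branched covering.
\begin{itemize}
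\item If $0<\lambda<1$, let $\kappa:U\to\C$ be the Koenigs coordinate with $\kappa'(x)=1$. Its local inverse at $0$ extends to a maximal disk centered at $0$, and then to an embedding of the closed disk in $U$. The image of the boundary circle contains a critical point of $g$.
\item If $\lambda=1$, the same holds for the Fatou coordinate $\Phi:U\to\C$, with a maximal right half-plane in place of the disk. We have $\Phi(z)=\Phi(z')$ if and only if $g^{\circ j}(z)=g^{\circ j}(z')$ for large $j$. Near $x$, in the sector $|\arg t-\theta|\le 3\pi/(4p)$, the map $\Phi$ is injective and
\begin{equation}\label{fatou_eq}
\Phi(x+t)\sim-1/(p\,\omega\, t^{p})\quad\text{as }t\to0 .
\end{equation}
\end{itemize}

Thus each cycle of lobes contains a critical point of $f$. Together with its mirror image it contains at least two, counted with multiplicity. So there are at most $m$ cycles of lobes.

\begin{defn}
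A map $F\in\cF$ is \emph{saturated} if it has $m$ cycles of lobes.
\end{defn}

If $F$ is saturated, then $\deg P=m$, and every critical point lies in a lobe or in the mirror image of one. Each cycle of lobes contains exactly one critical point $c$ with $\im c\geq0$. This point is simple if $c\notin\bS$, and double if $c\in\bS$. We call the lobe containing it \emph{critical}. The critical points of the first return map in this lobe are among $c,\bar c$.

General results on the absence of invariant line fields for transcendental maps can be found in \cite{RvS}. The case we need has a short proof by the standard push-forward of quadratic differentials.

\begin{lem}\label{linefield_lem}
Let $F$ be saturated, and let $B\subset\T$ be the union of the basins of the non-repelling cycles on $\bS$. Then $B$ is dense. A bounded $f$-invariant Beltrami coefficient $\mu$ that vanishes on $B$ vanishes almost everywhere.
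\end{lem}
\begin{proof}
A transcendental self-map of $\C^*$ with finitely many singular values has no wandering domains and no Baker domains \cite{Ke,Ko}. All singular values of $f$ lie in $B$, so there are no rotation domains and no other basins. Hence $B$ is the Fatou set. Being non-empty, it is dense. Let $J=\T\setminus B$, and let $\Pi$ be the closure of the postcritical set.

We first show that $|\im f^{\circ n}(z)|\to\infty$ for almost every $z\in J$. Suppose this fails for $z$, and that $z$ is not eventually periodic. By the flower theorem, the orbit of $z$ does not converge to a parabolic cycle. Since $\Pi\cap J$ consists of the parabolic cycles, the orbit accumulates at some $y\in\T\setminus\Pi$. A small disk about $y$ pulls back along the orbit, univalently and with bounded distortion, to neighborhoods of $z$. These neighborhoods shrink to $z$, since otherwise an orbit in $B$ would visit the disk infinitely often. As $B$ fills a definite proportion of each of them, $z$ is not a density point of $J$.

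Now fix $\zeta,\zeta_0\in B$. The function $Q(z)=\cot\pi(z-\zeta)-\cot\pi(z-\zeta_0)$ is integrable on $\T$. Its push-forwards
\[
Q_n(w)=\sum_{f^{\circ n}(z)=w}\frac{Q(z)}{(f^{\circ n})'(z)^2}
\]
satisfy $\|Q_n\|_1\le\|Q\|_1$ and $\int\mu Q_n=\int\mu Q$. They are holomorphic outside a fixed compact set, which contains $\Pi$ and the orbits of $\zeta,\zeta_0$. By the mean value inequality and the Schwarz lemma, $|Q_n(w)|\le Ce^{-2\pi|\im w|}$ for large $|\im w|$, uniformly in $n$. Hence, for large $M$,
\[
\Big|\int\mu Q\Big|\le\|\mu\|_\infty\Big(Ce^{-2\pi M}+\int_{J\cap\{|\im f^{\circ n}|\le M\}}|Q|\Big).
\]
Letting $n\to\infty$ and then $M\to\infty$ gives $\int\mu Q=0$. As a function of $\zeta\in\T$, this integral is continuous, and its distributional $\bar\partial$-derivative is $-\mu$. It vanishes on the dense set $B$, so $\mu=0$.
\end{proof}

\subsection{Patterns}
Let $F$ be saturated, with $N$ lobes. Consider the pairs formed by a lobe and a lift of its root to $\R$. Order them by the lifted root and, for equal roots, by decreasing $\theta$. A \emph{marking} of $F$ is an increasing enumeration $(U_i,x_i)_{i\in\Z}$ of these pairs. Thus $x_i\le x_{i+1}$ and $x_{i+N}=x_i+1$. The map $F$ acts on the indices by some $\sigma:\Z\to\Z$, and the critical lobes form a set $\cC\subset\Z/N\Z$. These data form a pattern in the following sense.

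\begin{defn}
A \emph{pattern} is a triple $\fp=(N,\sigma,\cC)$ with these properties. The map $\sigma:\Z\to\Z$ is strictly increasing, satisfies $\sigma(i+N)=\sigma(i)+dN$, and induces a permutation of $\Z/N\Z$ with $m$ cycles. The set $\cC\subset\Z/N\Z$ contains one element of each cycle. Two patterns are \emph{equivalent} if they differ by a shift of the indices.
\end{defn}

For $d\geq2$, no non-trivial shift commutes with $\sigma$. A map then has at most one marking with a given pattern.

\section{Dynamically natural uniformization of closed tongues}

\subsection{The critical heights}
Let $F$ be saturated. Let $U$ be a critical lobe with root $x$, first return map $g$, multiplier $\lambda$, and critical point $c$, where $\im c\geq0$. Put $H=\{\re w>0\}$.

\begin{defn}\label{height_def}
The \emph{critical heights} $(u,v)$ of $U$, and of its cycle, are defined as follows.
\begin{enumerate}
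\item If $\lambda=0$, then $(u,v)=(0,0)$.
\item If $0<\lambda<1$, rescale the inverse Koenigs coordinate to a symmetric embedding $\chi:\overline\D\to U$ with $\chi'(0)>0$ and $\chi(e^{i\nu})=c$ for some $\nu\in[0,\pi]$. Set
\[
u=\frac{\nu}{|\log\lambda|},\qquad v=\frac{\pi-\nu}{|\log\lambda|},\qquad \psi(w)=\chi(e^{i\nu}\lambda^w)\quad(w\in\overline H).
\]
\item If $\lambda=1$, normalize $\Phi(c)=0$, and let $\psi:\overline H\to U$ be the inverse Fatou coordinate. If $0<\theta<\pi$, set $u=v=\infty$. Otherwise $\psi^{-1}(\bS)$ is a horizontal half-line. For $\theta=0$, write it as $\{\im w=u\}$ and set $v=\infty$. For $\theta=\pi$, write it as $\{\im w=-v\}$ and set $u=\infty$.
\end{enumerate}
\end{defn}

In cases (2) and (3) we have $u,v\geq 0$, $\psi(0)=c$, $\psi(w+1)=g(\psi(w))$, and
\begin{equation}\label{strip_eq}
H\cap\psi^{-1}(\T^+)=\Sigma(u,v):=\{w\in H:-v<\im w<u\}.
\end{equation}
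We call $\psi$ the \emph{parametrization} of $U$, and put $\psi(\infty)=x$. In case (2), $u+v=\pi/|\log\lambda|$, and $\psi$ is injective modulo its period $2i(u+v)$. In all cases, $c$ lies on $\bS$ exactly when one of the heights is zero.

For a marked saturated map, we write $u_i,v_i$ for the heights of the cycle of $U_i$, and put
\[
\Theta(F)=(u_i,v_i)_{i\in\cC}\in[0,\infty]^{2m}.
\]

\begin{lem}\label{unique_lem}
Suppose that $\lambda=1$. Let $\psi_1:H\to U$ be holomorphic and injective, with $\psi_1(w+1)=g(\psi_1(w))$ and $\psi_1(1)=g(c)$. Then $\psi_1=\psi$.
\end{lem}
\begin{proof}
If $\Phi(\psi_1(w))=\Phi(\psi_1(w'))$, then $\psi_1(w+j)=\psi_1(w'+j)$ for large $j$, so $w=w'$. As $\Phi\circ\psi_1$ commutes with $w\mapsto w+1$, it extends to an injective entire function, which must be a translation. It fixes $1$, so it is the identity. Thus $\psi_1$ and $\psi$ are the same inverse branch of $\Phi$.
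\end{proof}

\begin{lem}\label{stable_lem}
Let $F_n\to F$ be saturated maps, and let $U$ be an attracting critical lobe of $F$ with root $x$. For large $n$, the attracting periodic point of $f_n$ near $x$ is the root of a critical lobe. Its critical point and its heights converge to those of $U$. Moreover, the heights are real-analytic on the set of maps with $m$ attracting cycles and $F'>0$.
\end{lem}
\begin{proof}
A compact connected subset of $U$ with $x$ and $c$ in its interior stays in the perturbed lobe. If $\lambda=0$, the heights tend to zero because $u+v=\pi/|\log\lambda|$. If $\lambda>0$, then $\lambda$ and $\kappa$ depend analytically on the map, and $\nu=\arg\kappa(c)$. The point $c$ varies continuously, and it varies analytically when it is simple.
\end{proof}

\subsection{Uniformization of closed tongues}
For $d\geq2$, let $X_\fp$ be the set of saturated maps in $\cP_{d,m}$ that have a marking with pattern $\fp$.

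\begin{theorem}\label{main_thm}
Let $d\geq2$, and let $\fp$ be any pattern.
\begin{enumerate}
\item The map $\Theta:X_\fp\to[0,\infty]^{2m}$ is a homeomorphism.
\item The set $T_\fp=\Theta^{-1}([0,\infty)^{2m})$ is a tongue with closure $X_\fp$. The assignment $\fp\mapsto T_\fp$ is a bijection from equivalence classes of patterns to tongues, and distinct tongues have disjoint closures.
\item The map $\Theta^{-1}$ is real-analytic on every open face, and $\Theta:\Int T_\fp\to(0,\infty)^{2m}$ is a real-analytic diffeomorphism.
\item The conjugacy classes in $X_\fp$ are the preimages of the open faces. Within a class, the conjugacies can be chosen quasiconformal and real-analytic in the heights.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{proof_subsec}. The statements leading to it hold for all $d\geq1$. We begin with existence, using a fixed point argument in the spirit of \cite[Chapter~II, \S4]{MS}.

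\begin{lem}\label{center_lem}
Every pattern is realized by a saturated map with heights in $(0,\infty)^{2m}$.
\end{lem}
\begin{proof}
For a probability vector $\ell=(\ell_i)_{i\in\Z/N\Z}$, put $x_0=0$ and $x_{i+1}=x_i+\ell_i$. Let $\rho_\ell$ be the multiple of $\prod_{j\in\cC}\sin^2\pi(t-x_j)$ with mean $d$. By compactness there is $M\geq1$, independent of $\ell$, with $\rho_\ell\le M$ and $\rho_\ell(t)\le M(t-x_j)^2$ for $j\in\cC$. The quantities
\[
E_i(\ell)=x_{\sigma(i+1)}-x_{\sigma(i)}-\int_{x_i}^{x_{i+1}}\rho_\ell,\qquad i\in\Z/N\Z,
\]
sum to zero.

Let $n(i)\geq0$ be the first time at which the orbit of $i$ enters $\cC$, and put $\epsilon_i=\epsilon(2M)^{-n(i)}$ with $\epsilon>0$ small. Consider the simplex of vectors with $\ell_i\geq\epsilon_i$ for all $i$. On its face $\ell_i=\epsilon_i$, we have
\[
E_i\geq\epsilon_{\sigma(i)}-M\epsilon_i>0\quad(i\notin\cC),\qquad E_i\geq\epsilon(2M)^{-N}-M\epsilon^3>0\quad(i\in\cC).
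\]
So for small $s>0$, the map $\ell\mapsto\ell+sE(\ell)$ sends the simplex to itself. By Brouwer's theorem, $E(\ell)=0$ for some $\ell$.

The map $F(z)=x_{\sigma(0)}+\int_0^z\rho_\ell$ then satisfies $F(x_i)=x_{\sigma(i)}$. It has $m$ superattracting cycles and pattern $\fp$. For small $s>0$, the map $(1-s)F(z)+s\,d\,z$ has $m$ attracting cycles and no real critical point. It has pattern $\fp$ by Lemma~\ref{stable_lem}.
\end{proof}

\begin{lem}\label{deform_lem}
Let $F$ be a marked saturated map, and let $\bw$ lie in the open face containing $\Theta(F)$. There is a quasiconformal conjugacy $h$ from $F$ to a saturated map $\wt F$ with the same pattern and with heights $\bw$. Both $\wt F$ and $h(z)$, for each $z$, depend real-analytically on $\bw$.
\end{lem}
\begin{proof}
Consider a critical lobe with $\lambda\ne0$, heights $(u,v)$ and target heights $(\wt u,\wt v)$. Let $\alpha=\wt u/u$ if $0<u<\infty$, and $\alpha=1$ otherwise. Define $\beta$ from $v$ in the same way. The map
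\[
L(s+it)=\begin{cases}s+i\alpha t,&t\geq0,\\ s+i\beta t,&t\le0,\end{cases}
\]
sends $\Sigma(u,v)$ onto $\Sigma(\wt u,\wt v)$ and commutes with $w\mapsto w+1$. Transport its Beltrami coefficient by $\psi$, reflect it, and pull it back by the iterates of $f$. Do this for every such lobe, and put zero elsewhere. We obtain a symmetric, periodic, $F$-invariant Beltrami coefficient on $\C$ of norm less than $1$.

Let $h$ be the solution of the Beltrami equation fixing $0$ and $1$. It commutes with $z\mapsto z+1$ and $z\mapsto\bar z$, and $\wt F=h\circ F\circ h^{-1}$ is entire. By the H\"older continuity of quasiconformal maps, $h^{\pm1}$ grow polynomially and $|\im h^{-1}(z)|\le C(1+|\im z|)$. So the periodic function $\wt F(z)-dz$ has exponential type, and is therefore a trigonometric polynomial. Counting critical points shows that its degree is $m$. Hence $\wt F\in\cF$ is saturated and has the same pattern as $F$.

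Extend $L$ to $\overline H$ by reflections in the horizontal sides of the half-strips. Then $\wt\psi=h\circ\psi\circ L^{-1}$ is holomorphic in $H$, sends $0$ to the critical point, and satisfies $\wt\psi(w+1)=\wt g(\wt\psi(w))$. In the parabolic case it is injective, so it is the parametrization of the new lobe by Lemma~\ref{unique_lem}. In the attracting case it is injective modulo the period $2i(\wt u+\wt v)$, so it factors as in Definition~\ref{height_def}(2). In both cases the new heights are $(\wt u,\wt v)$, by \eqref{strip_eq}.

The Beltrami coefficient is linear in the numbers $(1-\alpha)/(1+\alpha)$ and $(1-\beta)/(1+\beta)$. So $h(z)$ is real-analytic in $\bw$ by the Ahlfors--Bers theorem. The coefficients of $\wt F$ are obtained by interpolation from $\wt F(h(z))=h(F(z))$ at $2m+1$ points of $[0,1)$. Hence they are real-analytic too.
\end{proof}

\subsection{Degeneration of attracting cycles}

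\begin{prop}\label{limit_prop}
Let $F_n\to F$ in $\cF$. Suppose that the $F_n$ are marked saturated maps with pattern $\fp$, whose heights lie in $(0,\infty)^{2m}$ and converge to $\bw\in[0,\infty]^{2m}$. Then $F$ is saturated, and it has a marking with pattern $\fp$ and heights $\bw$.
\end{prop}
\begin{proof}
We pass to subsequences freely. Each root $x_{n,i}$ solves an equation $F_n^{\circ q}(x)=x+l$ with integers $q,l$ independent of $n$. So it stays bounded when $d\geq2$. For $d=1$ we arrange this by shifting the markings by multiples of $N$. Let $x_{n,i}\to y_i$. The $y_i$ are lifts of non-repelling periodic points of $f$, and $F(y_i)=y_{\sigma(i)}$.

\smallskip
\noindent\emph{Step 1: $F$ is saturated.}
Let $y$ be one of the limit points. Put $I(y)=\{i:y_i=y\}$ and $k=\#I(y)$. Let $q$ be the period of $y$ on $\bS$, with $F^{\circ q}(y)=y+l$. The map $i\mapsto\sigma^{\circ q}(i)-lN$ is a strictly increasing self-map of the finite set $I(y)$, so it is the identity. Hence the elements of $I(y)$ lie in $k$ different cycles of $\sigma$, each of length $q$.

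We claim that $y$ is the root of at least $k$ lobes. If $y$ is attracting, then $k=1$. Suppose that $y$ is parabolic, with $p$ attracting directions of which $r\in\{0,1,2\}$ are real. Then it is the root of $(p+r)/2$ lobes. Near $y$, the map $F_n^{\circ q}-l$ has exactly $p+1$ fixed points, counted with multiplicity. Among them are $k$ real attracting ones. The intermediate value theorem gives $k-1$ more between these, and one more on each of the $2-r$ sides on which $y$ repels. Thus $p+1\geq2k+1-r$, which proves the claim.

Summing over the limit cycles, we find at least $m$ cycles of lobes. So $F$ is saturated, each $y$ is the root of exactly $\#I(y)$ lobes, and there are no other lobes. Since $\deg P=m$, the critical points of $f_n$ converge to those of $f$.

\smallskip
\noindent\emph{Step 2: the critical lobes.}
Fix $i\in\cC$, and let $q$ be the length of its cycle. Put $g_n=f_n^{\circ q}$ and $g=f^{\circ q}$. Let $c_n$, $\lambda_n$, $\psi_n$ and $(u_n,v_n)$ belong to the $i$-th lobe of $F_n$, and let $c_n\to c$ and $(u_n,v_n)\to(u,v)$. We show that the lobe $U$ containing $c$ has root $y_i$ and heights $(u,v)$.

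If $y_i$ is attracting, this is Lemma~\ref{stable_lem}. So assume that $\lambda_n\to1$, that is, $u_n+v_n\to\infty$. Then $U$ is parabolic, since otherwise $c_n$ would be attracted to a cycle whose multiplier stays away from $1$. Let $x$ be the root of $U$.

The map $\psi_n-c_n$ sends $H$ into the hyperbolic surface $\T\setminus\{0\}$. For integers $j\ge1$ we have $\psi_n(j)\to g^{\circ j}(c)$, and these limits differ from $c$ and from each other. So $\psi_n$ converges locally uniformly to a non-constant map $\psi:H\to\T\setminus\{c\}$ with $\psi(w+1)=g(\psi(w))$. Since the periods $2i(u_n+v_n)$ tend to infinity, $\psi$ is injective by Hurwitz's theorem. By Montel's theorem, the forward invariant domain $\psi(H)$ lies in a $g$-invariant Fatou component. This component contains $g(c)$, and $g$ permutes the lobes, so it is $U$. In particular, $\psi(t)$ tends to $x$ along the direction of $U$ as $t\to+\infty$.

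We claim that
\begin{equation}\label{uniform_eq}
\psi_n\to\psi\quad\text{uniformly on }[1,\infty].
\end{equation}
The proof is by re-centering, as in the study of limits of external rays \cite{PZ}. Let $\Delta$ be a small disk about $x$ whose boundary contains neither $c$ nor a fixed point of $g$. Choose $t_0$ with $\psi([t_0,\infty])\subset\Delta$. Suppose that $\psi_n([t_0,\infty))\not\subset\Delta$ for infinitely many $n$. Then $\psi_n(t_n)\in\partial\Delta$ for some $t_n\geq t_0$, and necessarily $t_n\to\infty$. A subsequence of $\psi_n(t_n+\cdot)$ converges to a holomorphic map $\C\to\T\setminus\{c\}$, which is constant. By the functional equation, the constant is a fixed point of $g$ on $\partial\Delta$. This contradiction proves \eqref{uniform_eq}.

Evaluating \eqref{uniform_eq} at $\infty$ gives $x=y_i$ on $\bS$. By Step~1, $g$ is the first return map of $U$. By Lemma~\ref{unique_lem}, $\psi$ is the parametrization of $U$. As a non-constant limit of the $\psi_n$, it sends $\Sigma(u,v)$ into $\T^+$. It also sends the horizontal side of $\Sigma(u,v)$, if there is one, into $\bS$. So $U$ has heights $(u,v)$.

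\smallskip
\noindent\emph{Step 3: the order.}
Different elements of $\cC$ give different limits $c$, because the critical points of $f$ are simple off $\bS$ and double on $\bS$. So they give different cycles of lobes. Applying iterates of $f$, we attach to every index $i$ a lobe $U_i$ with root $y_i$. By Step~1, $i\mapsto(U_i,y_i)$ enumerates all the pairs. It is compatible with $\sigma$ and $\cC$. It remains to check that it is increasing on each $I(y)$ with $y$ parabolic.

For $i\in I(y)$, a suitable iterate of $f_n$ sends one of the arcs $\psi_n([1,\infty])$ to an arc $\gamma_{n,i}$ in the $i$-th lobe of $F_n$. These arcs are disjoint, and they lie in $\T^+$ except for their endpoints $x_{n,i}$. By \eqref{uniform_eq}, they converge uniformly to arcs that land at $y$ along the directions $\theta_i$ of the $U_i$. Fix a small half-disk centered at $y$. For large $n$, the final parts of the $\gamma_{n,i}$ are disjoint crosscuts of it. The $i$-th one joins $x_{n,i}$ to a point of the semicircle with argument close to $\theta_i$. Since $x_{n,i}$ increases with $i$, the angle $\theta_i$ decreases.
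\end{proof}

\subsection{Rigidity}
We first show that the pattern and the heights determine which cycles have collided.

\begin{lem}\label{collide_lem}
For a marked saturated map, $x_i=x_{i+1}$ if and only if $u_i=v_{i+1}=\infty$ and $\sigma^{\circ n}(i+1)=\sigma^{\circ n}(i)+1$ for all $n\geq0$.
\end{lem}
\begin{proof}
If $x_i=x_{i+1}$, then $U_i$ and $U_{i+1}$ are consecutive lobes at a parabolic point, and so are their images. Moreover $\theta_i\neq0$ and $\theta_{i+1}\ne\pi$, so $u_i=v_{i+1}=\infty$.

Conversely, assume the two conditions, and suppose that $x_i<x_{i+1}$. By the second condition, some $G=F^{\circ n}-l$ fixes both points. Now $U_i$ is the last lobe at $x_i$, and $u_i=\infty$. So $x_i$ does not attract from the right, and $G(t)>t$ just to its right. Similarly, $G(t)<t$ just to the left of $x_{i+1}$. Hence $G$ has a non-repelling fixed point in $(x_i,x_{i+1})$. It is the root of a lobe between $U_i$ and $U_{i+1}$, which is absurd.
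\end{proof}

Next we need a way to recognize a covering with non-real critical points. A \emph{comb} is a closed tree in $\C$ formed by $\R$ and a locally finite family of compact arcs. Each arc is attached to $\R$ at one endpoint, and is otherwise disjoint from $\R$ and from the other arcs.

\begin{lem}\label{lift_lem}
Let $F_1,F_2:\C\to\C$ be branched coverings. For $k=1,2$, let $S_k$ be a comb containing all critical points of $F_k$. Assume that $F_1$ and $F_2$ map $S_1$ and $S_2$ homeomorphically onto the same comb $Y$. Assume also that, near each point of $S_1$, the map $h=(F_2|_{S_2})^{-1}\circ F_1$ extends to a local homeomorphism of the plane with $F_2\circ h=F_1$. Then $h$ extends to a homeomorphism of $\C$ with $F_2\circ h=F_1$.
\end{lem}
\begin{proof}
Let $V\subset Y$ be the discrete set of critical values. The surface
\[
\{(z_1,z_2):F_1(z_1)=F_2(z_2)\notin V\}
\]
covers $\C\setminus V$. Fill in its punctures over $V$. The two projections $\pi_k$ and the map $\pi=F_k\circ\pi_k$ then become branched coverings. Call a point \emph{special} if $\pi_k$ sends it to a critical point of $F_k$ for some $k$. Both projections are local homeomorphisms at all other points.

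The graphs of the local extensions of $h$ define a tree $S$ in this surface, which $\pi_k$ maps homeomorphically onto $S_k$. Both projections are local homeomorphisms along $S$ as well. Let $Z$ be the component containing $S$. It suffices to show that every special point of $Z$ lies in $S$. Indeed, each $\pi_k:Z\to\C$ is then an unbranched covering, hence a homeomorphism, and $\pi_2\circ\pi_1^{-1}$ extends $h$.

The fundamental group of $\C\setminus V$ is generated by loops that run along $Y$ and along small circles about points of $V$. Hence the graph $Z\cap\pi^{-1}(Y)$ is connected. Suppose that it contains a special point outside $S$, and take a shortest edge path from $S$ to such a point. Each projection of this path starts on $S_k$ with an edge outside $S_k$, and never backtracks. One of the projections ends at a critical point, and hence on $S_k$. So $F_k^{-1}(Y)$ contains a Jordan curve. The open map $F_k$ sends the inside of this curve to a bounded open set whose boundary lies in $Y$. No such set exists, because $Y$ is nowhere dense and $\C\setminus Y$ has no bounded component.
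\end{proof}

\begin{prop}\label{rigid_prop}
Two marked saturated maps $F,\wt F$ with the same pattern and the same heights are conjugate by a real translation.
\end{prop}
\begin{proof}
\emph{Step 1: a conjugacy near the cycles.}
For a critical lobe $U$ of period $q$, let $K_U$ be the closed disk $\chi(\overline\D)$ if $0<\lambda<1$, and $\psi(\overline H)\cup\{x\}$ if $\lambda=1$. If $\lambda=0$, then $g$ has local degree $3$ at $x$. In this case let $\chi$ be the real increasing inverse B\"ottcher coordinate on a small closed disk, the same disk for both maps, and let $K_U$ be its image.

Let $K\subset\T$ be the union of all the disks $f^{\circ j}(K_U)$, $0\le j<q$, and their mirror images. Put $K'=f(K)\subset K$. The set $K'$ contains the critical values, and every orbit in $B$ enters its interior.

Spread the maps $\wt\chi\circ\chi^{-1}$ and $\wt\psi\circ\psi^{-1}$ by the dynamics and by reflection. Since the heights agree, and by Lemma~\ref{collide_lem}, this gives a symmetric homeomorphism $\phi:K\to\wt K$. It conjugates $f$ to $\wt f$, matches the critical points, and is conformal in the interior. Corresponding parabolic roots have the same number of lobes and the same real attracting directions. So they have the same $p$ and the same sign of $\omega$.

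\smallskip
\noindent\emph{Step 2: a quasiconformal extension of $\phi|_{K'}$.}
The linearizing coordinates have no critical points on $K'$. So $\phi$ extends conformally to a neighborhood of each point of $K'$ other than a parabolic root.

Let $x$ be a parabolic root, and put $\rho=(\omega/\wt\omega)^{1/p}>0$. Consider the disjoint sectors of half-opening $2\pi/(3p)$ about the attracting directions. By \eqref{fatou_eq} and Cauchy's estimates, $\phi(x+t)=\wt x+\rho t+o(t)$ and $\phi'(x+t)\to\rho$ in each of them. Near $x$, the set $K'$ lies in the smaller sectors of half-opening $5\pi/(8p)$. Let $\xi(\arg t)$ be a smooth symmetric cutoff, equal to $1$ on the smaller sectors and supported in the larger ones. Then
\[
x+t\ \longmapsto\ \wt x+\rho t+\xi(\arg t)\big(\phi(x+t)-\wt x-\rho t\big)
\]
is $C^1$ near $x$, with derivative $\rho$ at $x$. Hence $\phi|_{K'}$ extends to a symmetric $C^1$ diffeomorphism on a neighborhood of $K'$.

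Each component of $K'$ is a disk, or a bouquet of disks joined at a root. Within the neighborhood, surround the components by small disjoint symmetric smooth Jordan domains. Removing these from $\T^+$ leaves a once-punctured Jordan domain whose boundary is piecewise $C^1$ without cusps. The same holds on the image side, and the cyclic orders agree. Extend the map affinely over the remaining arcs of $\bS$, then quasiconformally over this domain, and then by reflection.

We obtain a symmetric quasiconformal homeomorphism $h_0$ of $\T$, equal to $\phi$ on $K'$. We use the same letter for its lift to $\C$ that satisfies $h_0(x_i)=\wt x_i$ for all $i$.

\smallskip
\noindent\emph{Step 3: lifting.}
Let $S\subset\C$ be the union of $\R$ with all lifts of the arcs $\psi([0,\infty])$ and of their mirror images. Here we use only the critical lobes with $c\notin\bS$. Then $S$ is a comb containing all critical points of $F$. Each of these arcs is mapped injectively, and its image meets $\R$ only at a root. Since $\sigma$ is injective, $F$ maps $S$ homeomorphically onto a comb. Define $\wt S$ likewise. Then $h_0(F(S))=\wt F(\wt S)$.

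We apply Lemma~\ref{lift_lem} to $h_0\circ F$ and $\wt F$. The induced map $S\to\wt S$ preserves local degrees, and it clearly extends near a non-critical point. A non-real critical point is an endpoint of $S$, and one of the two local lifts there matches the only edge. At a real critical point, $F$ and $\wt F$ are $t\mapsto t^3$ in real increasing coordinates. As $h_0$ preserves the real line and both half-planes, one of the three local lifts is increasing on $\R$.

The lemma gives a homeomorphism $h_1$ of $\C$ with $\wt F\circ h_1=h_0\circ F$ and $h_1(x_i)=\wt x_i$. By uniqueness of lifts, $h_1$ commutes with $z\mapsto z+1$ and $z\mapsto\bar z$, since it does so on $\R$.

On each disk of $K$ with its critical points removed, $h_1$ and $\phi$ are both lifts of $\phi\circ f$ under $\wt f$. They agree at the root or, if the root is critical, at nearby real points. So $h_1=\phi$ on $K$.

\smallskip
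\noindent\emph{Step 4: the pullback.}
The map $h_0^{-1}\circ h_1$ fixes $K'$ pointwise and preserves each arc of $\bS\setminus K'$. The complement of $\bS\cup K'$ consists of two once-punctured disks with locally connected boundary. Sliding along the arcs, and applying the Alexander trick in the two disks, shows that $h_0$ and $h_1$ are isotopic relative to $K'$.

As $K'$ contains the critical values, we can lift this isotopy repeatedly. We get homeomorphisms $h_n$ of $\T$ with
\[
\wt f\circ h_{n+1}=h_n\circ f,\qquad h_{n+1}=h_n\ \text{ on }f^{-n}(K').
\]
They are uniformly quasiconformal, and $h_n$ is conformal on $f^{-n}(\Int K')$. These open sets exhaust the dense set $B$. So $h_n$ converges to a quasiconformal map $h$ with $\wt f\circ h=h\circ f$, which is conformal on $B$. By Lemma~\ref{linefield_lem}, $h$ is conformal everywhere. Its lift with $h(x_i)=\wt x_i$ is a real translation conjugating $F$ to $\wt F$.
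\end{proof}

\subsection{Proof of the uniformization theorem}\label{proof_subsec}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
(1) A non-trivial translation changes the mean of $P$. So $\Theta$ is injective on $X_\fp$, by Proposition~\ref{rigid_prop}. By Lemmas~\ref{center_lem} and~\ref{deform_lem}, followed by normalization, its image contains the open cube $(0,\infty)^{2m}$.

Let $\bw$ lie in the closed cube, and let $\bw_n\to\bw$ with $\bw_n$ in the open cube. By Proposition~\ref{limit_prop}, every limit point of $\Theta^{-1}(\bw_n)$ in the compact space $\cP_{d,m}$ lies in $X_\fp$ and has heights $\bw$. So $\Theta$ is onto, and by injectivity $\Theta^{-1}(\bw_n)\to\Theta^{-1}(\bw)$.

Now let $\bw_n\to\bw$ be an arbitrary sequence in the closed cube. By what we have just shown, there are points $\bw_n'\to\bw$ in the open cube with $\Theta^{-1}(\bw_n')$ within $1/n$ of $\Theta^{-1}(\bw_n)$. Hence $\Theta^{-1}(\bw_n)\to\Theta^{-1}(\bw)$. Thus $\Theta^{-1}$ is a continuous bijection from a compact space, and so a homeomorphism.

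(2) By Lemma~\ref{stable_lem}, the equivalence class of the pattern is locally constant on $\cH$. The set $\cH\cap X_\fp$ equals $T_\fp$, which is connected by (1). So the sets $T_\fp$ are exactly the components of $\cH$. By (1), $X_\fp$ is compact and $T_\fp$ is dense in it. A saturated map determines its pattern up to equivalence, so the closures are disjoint.

(3) The normalizing translation depends analytically on the map. So Lemma~\ref{deform_lem} shows that $\Theta^{-1}$ is real-analytic on each open face. We have
\[
\Int T_\fp=T_\fp\cap\{F'>0\}=\Theta^{-1}((0,\infty)^{2m}),
\]
and $\Theta$ is real-analytic there by Lemma~\ref{stable_lem}.

(4) By Lemma~\ref{deform_lem} and the injectivity of $\Theta$, maps in the same open face are conjugate in the required way. Conversely, a conjugacy between maps of $X_\fp$ carries lobes to lobes in order, and so respects the markings. Consider a critical lobe. We have $u<\infty$ exactly when it is the last lobe at its root and the root attracts from the right. In that case, $u=0$ exactly when its critical point is the root or lies in the real interval attracted to the root from the right. These properties, and the analogous ones for $v$, are preserved by conjugacies. So the two maps lie in the same open face.
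\end{proof}

\section{The classical families, and maps with fewer cycles}

\subsection{Double Standard Maps}
The normalization of $f_{a,b}$ is $2z+\frac b\pi\sin2\pi(z-a)$. So Theorem~\ref{main_intro} identifies every closed DSM tongue with the square $[0,\infty]^2$. The sides $u=0$ and $v=0$ together form the part on $\{b=1\}$. The sides $u=\infty$ and $v=\infty$ are the two parabolic curves.

With the orientation conventions of \cite{BBM}, the critical angle is $\pi-\nu$. Therefore
\[
\Xi=\lambda e^{2i(\pi-\nu)}=\exp\Big(\frac{-\pi+2\pi i v}{u+v}\Big).
\]
The \emph{internal rays}, along which the critical angle is constant, are thus the straight rays from the origin in the $(u,v)$-quadrant. The following is now immediate.

\begin{cor}\label{dsm_cor}
In a DSM tongue, every internal ray runs from the center to the tip. An interior sequence with $\lambda\to1$ converges to the parabolic parameter with heights $(u_0,\infty)$, $u_0<\infty$, if and only if $\nu/|\log\lambda|\to u_0$. The same holds on the other curve with $\pi-\nu$ in place of $\nu$. In particular, $\Xi$ tends to $1$ at every parabolic parameter other than the tip, and its cluster set at the tip is the whole unit circle.
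\end{cor}

The landing of the internal rays at the tip was indicated in a remark in \cite{BBM}.

\subsection{Standard Maps}\label{arnold_subsec}

\begin{proof}[Proof of Theorem~\ref{arnold_intro}]
Take $d=m=1$, and write $r/q$ in lowest terms. Each map in $\cF$ is conjugate by a real translation to exactly one Standard Map with $b>0$. A circle homeomorphism with periodic points has a non-repelling cycle. So the maps of $\mathcal A$ with $b>0$ are exactly the saturated Standard Maps with pattern $(q,\ i\mapsto i+r,\ \{0\})$. None of them has heights $(\infty,\infty)$, since Lemma~\ref{collide_lem} would make all the roots $x_i$ equal.

Set $\Theta(r/q,0)=(\infty,\infty)$. Then $\Theta$ is injective on the compact set $\mathcal A$. The proof of Theorem~\ref{main_thm}(1) applies, provided Proposition~\ref{limit_prop} is supplemented by the following claim: if the heights $(u_n,v_n)$ lie in $(0,\infty)^2$ and $b_n\to0$, then $\min(u_n,v_n)\to\infty$.

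The multipliers tend to $1$, so $u_n+v_n\to\infty$. For large $n$, the map $\psi_n$ is therefore injective on every unit disk centered on the line $\re w=1$. A round disk embedded in $\T$ has radius at most $1/2$. So $|\psi_n'|\le2$ on this line, by Koebe's theorem. Since $\psi_n(1+iu_n)$ and $\psi_n(1-iv_n)$ lie on $\bS$, we get
\[
\im f_n^{\circ q}(c_n)=\im\psi_n(1)\le2\min(u_n,v_n).
\]

On the other hand, $b_n\cosh(2\pi\im c_n)=1$, so $\im c_n\to\infty$. On the strip $|\im z|\le\im c_n+s$, where $s\geq0$, the map $f_n$ changes imaginary parts by at most $e^{2\pi s}/(2\pi)$. By induction, $|\im f_n^{\circ q}(c_n)-\im c_n|$ is bounded in terms of $q$ alone. The claim follows.
\end{proof}

\subsection{Maps with fewer attracting cycles}
We end by showing why, for $m\geq2$, tongues are not defined by the existence of a single attracting cycle.

\begin{prop}\label{fewer_prop}
Let $d\geq2$, and let $W\subset\cP_{d,2}$ be the set of maps with at least one attracting cycle on $\bS$. Then $W$ has a component that is not simply connected.
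\end{prop}
\begin{proof}
If $F^{\circ q}(x)=x+l$, the semiconjugacy $\lim d^{-n}F^{\circ n}$ sends $x$ to $l/(d^q-1)$. So each cycle of $f$ determines a cycle $O$ of $x\mapsto dx$ on $\bS$. Let $W_O$ be the set of maps with an attracting cycle that determines $O$. These sets are relatively open and cover $W$, and no three of them meet.

Let $F_{s,t}=F_{t,s}\in\cP_{d,2}$ be the map whose derivative is proportional to $\sin^2\pi(z-s)\sin^2\pi(z-t)$. Choose three distinct cycles $O_j\ni l_j/(d^{q_j}-1)$, and write $W_j=W_{O_j}$. For large $R$, the function $F_{s,t}^{\circ q_j}(s)-s-l_j$ has opposite signs on the two vertical sides of $[-R,R]^2$. So its zero set contains a continuum $\Lambda_j$ joining the horizontal sides. Each $\Lambda_j$ meets the reflection of each $\Lambda_k$ in the diagonal. Hence the connected sets $\{F_{s,t}:(s,t)\in\Lambda_j\}\subset W_j$ meet pairwise.

There is therefore a loop that runs in $W_1$ from $W_3\cap W_1$ to $W_1\cap W_2$, then in $W_2$ to $W_2\cap W_3$, and back in $W_3$. Let $\delta_j$ be the distance to $\cP_{d,2}\setminus W_j$. Define a map $W\to\R/\Z$ as $\delta_1/(\delta_1+\delta_2)$ on $W_1\cup W_2$, and as $0$ elsewhere. It is continuous, because it vanishes modulo $1$ on every $W_O$ other than $W_1$ and $W_2$. It has degree $\pm1$ on the loop, so the loop is not contractible in $W$.
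\end{proof}

\end{document}
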